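\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Decomp}{\mathrm{Decomp}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A clustering map for the stable rank filtration on direct sum $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Campbell and Zakharevich filter the $K$-theory spectrum of a convenient
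  addition category by rank, and identify the filtration quotients with homotopy
  coinvariants of suspension spectra built from posets of decompositions.  In
  this paper we give a short proof of their theorem by writing down the
  equivalence.  A point of the relevant spectrum is a configuration in Euclidean
  space labeled by summands.  Merging nearby points produces a chain of
  decompositions, and hence a point in the nerve of the poset.  The resulting
  map of spectra is strictly equivariant, and an induction using the five lemma
  shows that it is an equivalence.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{quillen}, Quillen filtered the $Q$-construction by the rank of a module
in order to study the $K$-groups of number rings.  In \cite{rognes}, Rognes
filtered the entire $K$-theory spectrum, and found that each quotient is
obtained from a suspension spectrum by taking homotopy coinvariants for a
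general linear group.  Arone and Lesh \cite{AL10} introduced the corresponding
filtration on Segal's direct sum $K$-theory \cite{segal}.  For complex
topological $K$-theory they described its quotients using the poset of
orthogonal decompositions of $\mathbb{C}^n$.

In \cite{CZ}, Campbell and Zakharevich proved such a description for every
\emph{convenient addition category} $\A$ (see Definition~\ref{def:convenient}).
An elementary comparison of groupoids reduces their theorem to a statement about
the $\Gamma$-set $S_A$ of ways of writing an object $A$ as a sum of subobjects.
The difficulty lies in showing that $K(S_A)$ is, equivariantly, a suspension
spectrum.  For this they develop valuations on spectra, replace $K(S_A)$ by a
homotopy colimit, compare this with a second homotopy colimit using a
connectivity theorem proved by Bousfield localization, and identify the second
one with a join.

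There are several other approaches to results of this kind.  Hausmann and
Ostermayr \cite{HO} treat complex vector spaces and free modules geometrically:
they show that each quotient is isomorphic to the suspension spectrum of a
global space, whose homotopy type they then determine.  Arone, Barnea and
Schlank \cite[Section 8]{ABS} pass through a complex of ordered decompositions.
Arone, Belmont and Lesh \cite{ABL} use the monadic bar construction model of
\cite{AL22}, and Galatius, Kupers and Randal-Williams \cite[Sections 13 and
17]{GKRW} use derived $E_\infty$-indecomposables.

In this paper we compare $K(S_A)$ with the suspension spectrum directly, with no
intermediate model.  A point in the $n$-th space of $K(S_A)$, other than the
basepoint, is a finite configuration in $\R^n$ labeled by the parts of a
decomposition of $A$.  At time $t$, link any two points at distance at most $t$
and add up the labels in each cluster.  As $t$ runs from $0$ to $1$ we see a
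chain of decompositions, and the time spent at each one is a barycentric
coordinate.  Recording also the position of the configuration gives the
\emph{clustering map} $\phi$.

\begin{maintheorem}[See Theorem~\ref{thm:cluster}] \label{main:cluster}
  Let $A$ be a nonzero object of a convenient addition category, and let
  $\Decomp_A^\circ$ be its poset of nontrivial decompositions.  The clustering
  map
  \[\phi\colon K(S_A) \longrightarrow \Sigma^\infty \Sigma' N\Decomp_A^\circ\]
  is an $\Aut(A)$-equivariant map of symmetric spectra and an equivalence.  Here
  $\Sigma'$ denotes unreduced suspension, with $\Sigma'\emptyset = S^0$.
\end{maintheorem}

The reason is that both sides are unions of pieces indexed by the decompositions
of $A$, and $\phi$ respects the pieces.  On the piece for the trivial
decomposition $\phi$ is the identity of the sphere spectrum, and every other
piece, on either side, is trivial.  The description of the filtration quotients
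follows.

\begin{maintheorem}[See Theorem~\ref{thm:quotients}] \label{main:quotients}
  Let $\A$ be a convenient addition category, and let $\nu\colon \A \to \P$ be a
  functor to a poset which reflects isomorphisms.  If $r$ is the value of $\nu$
  on a nonzero object, then
  \[F_rK(\A)/F_{<r}K(\A) \simeq \bigvee_A K(S_A)_{h\Aut(A)} \simeq
    \bigvee_A \big(\Sigma^\infty\Sigma' N\Decomp_A^\circ\big)_{h\Aut(A)},\]
  where $A$ runs over the isomorphism classes of objects with $\nu(A) = r$.
\end{maintheorem}

When $\nu$ determines objects up to isomorphism there is only one summand, and
we recover the first and third theorems in the introduction of \cite{CZ}; see
Section~\ref{sec:hypotheses} for a comparison of hypotheses.  Their second
theorem is the technical criterion used to prove the third, and we do not need
it.  We do not discuss their fourth, which concerns Rognes's filtration.

The covering of $S_A$ by smash powers (Lemma~\ref{lem:union}) and the stable
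vanishing of those smash powers are ideas from \cite{CZ}, which adapts Rognes's
poset filtration.  The comparison of groupoids in Section~\ref{sec:quotients} is
also theirs.  We include proofs of all three.  The geometric view of the
filtration quotients is closest to that of \cite{HO}.  The merging procedure is
the classical method of single-linkage clustering, whose continuity is studied
in \cite{CM}, and Robinson \cite[Section 2.6]{robinson} similarly turns a metric
tree into a point of the partition complex.  Our contribution is the observation
that clustering defines a map of spectra, which takes the place of the homotopy
colimit arguments in \cite[Section 1]{CZ}.

\subsection*{Organization}
Section~\ref{sec:decomp} sets up subobjects, decompositions and the $\Gamma$-set
$S_A$.  In Section~\ref{sec:cluster} we construct the clustering map and prove
Theorem~\ref{main:cluster}.  In Section~\ref{sec:quotients} we deduce
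Theorem~\ref{main:quotients}.

\subsection*{Notation and conventions}
If $L$ is a pointed set, $L^\circ$ is the complement of the basepoint.  A
\emph{sieve} in a poset is a downward closed subset.  For a space $Z$ we set
$Z/\emptyset = Z_+$.

The simplicial sphere $S^n$ is the $n$-th smash power of
$\Delta^1/\partial\Delta^1$.  We fix a pointed homeomorphism
$|S^1| \cong \R\cup\{\infty\}$, which gives $|S^n| \cong \R^n\cup\{\infty\}$.  A
$\Gamma$-space $X$ has a symmetric spectrum $K(X)$ with $K(X)_n = |X(S^n)|$,
whose structure maps come from the maps $X(L)\wedge M \to X(L\wedge M)$ taking
$x\wedge s$ to $X(-\wedge s)(x)$.  For a discrete group $G$ we write
$(-)_{hG} = EG_+\wedge_G(-)$, formed levelwise on spectra.

An \emph{equivalence} of spectra is a map inducing isomorphisms on the groups
$\pi_iE = \colim_n \pi_{i+n}E_n$, and $\simeq$ denotes a chain of equivalences.
Such maps are stable equivalences of symmetric spectra \cite[Section 8]{MMSS}.
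All of our spectra are levelwise CW complexes.  We use the following standard
facts (see \cite[Section 7]{MMSS} and \cite[Chapter IV]{GJ}).
\begin{itemize}
\item The groups $\pi_*$ have a natural Mayer--Vietoris sequence for a union of
  two levelwise subcomplexes, and commute with directed unions of such
  subcomplexes.
\item Wedges and $(-)_{hG}$ preserve equivalences.
\item The functor $K$ takes objectwise weak equivalences of $\Gamma$-spaces to
  level equivalences.
\end{itemize}

\section{Decompositions in convenient addition categories} \label{sec:decomp}

\subsection{Basic definitions}

The definitions in this section are those of \cite{CZ}.

\begin{definition} \label{def:convenient}
  A small symmetric monoidal category $(\A,\oplus,0)$ is a \emph{convenient
    addition category} if:
  \begin{itemize}
  \item[(CA1)] The unit $0$ is initial, and every morphism is monic.  In
    particular, there are natural inclusions $B \to B\oplus C \leftarrow C$.
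  \item[(CA2)] Two morphisms out of $B\oplus C$ which agree on $B$ and on $C$
    are equal.
  \item[(CA3)] The pullback of $B \to B\oplus C \leftarrow C$ is $0$.
  \end{itemize}
\end{definition}

Fix such a category and an object $A \not\cong 0$.  A \emph{subobject} of $A$ is
an isomorphism class in $\A_{/A}$.  We identify each subobject with a chosen
representative $B \to A$, using $0 \to A$ and $1_A$ for their classes.  We write
$B\subseteq C$ if there is a morphism $B \to C$ over $A$; it is unique by (CA1).

A finite family of subobjects $(B_j)$ is \emph{summable} if some morphism
$\bigoplus_j B_j \to A$ restricts to the given morphism on each $B_j$.  This
morphism is unique by (CA2), and we write $\sum_j B_j$ for the subobject it
represents.  Restricting and regrouping this morphism shows that subfamilies of
a summable family are summable, that its sum can be computed block by block
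along any partition of the indices, and that zero terms can be inserted or
omitted.  The group $\Aut(A)$ acts on subobjects by postcomposition, preserving
sums.

\begin{lemma} \label{lem:disjoint}
  Let $B$ and $B'$ be the sums of two disjoint subfamilies of a summable family.
  If $C \subseteq B$ and $C\subseteq B'$, then $C = 0$.
\end{lemma}

\begin{proof}
  The two morphisms $C \to B\oplus B'$ become equal after composing with the
  monomorphism $B\oplus B' \to A$, so they are equal.  Thus (CA3) gives a
  morphism $C \to 0$.  It is monic and has a section, so it is an isomorphism.
\end{proof}

In particular, the nonzero terms of a summable family are distinct, and omitting
any of them changes the sum.

\begin{definition}
  A \emph{decomposition} of $A$ is a finite set $p$ of nonzero subobjects with
  sum $A$.  The block sums of any partition of $p$ form a decomposition $q$, and
  in this case we write $q \leq p$.  This defines a poset $\Decomp_A$ with least
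  element $\{A\}$.  For a sieve $\I\subseteq \Decomp_A$, we write $\I^\circ$ for
  $\I$ with the element $\{A\}$ removed.
\end{definition}

Each sieve $(\Decomp_A)_{\leq p}$ is finite, since $p$ has finitely many
partitions.  If $q\leq p$ then, by Lemma~\ref{lem:disjoint}, each $B\in p$ is
contained in exactly one member of $q$.  This defines surjections
$\pi\colon p \to q$, compatible with composition.

\subsection{The $\Gamma$-set $S_A$ as a union of smash powers}

\begin{definition}
  For a finite pointed set $L$, the set $S_A(L)$ consists of a basepoint and all
  families $a = (a_l)_{l\in L^\circ}$ of subobjects with sum $A$.  A pointed map
  $f\colon L \to M$ takes $a$ to the family
  $\big(\sum_{f(l)=m} a_l\big)_{m\in M^\circ}$ if this still has sum $A$, and to
  the basepoint otherwise.

  The \emph{support} of $a$ is the decomposition formed by its nonzero terms.
  For a sieve $\I \subseteq \Decomp_A$, let $F_\I S_A(L)$ consist of the
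  basepoint and the families with support in $\I$.
\end{definition}

The smash power $L^{\wedge p}$ consists of a basepoint and the functions
$x\colon p \to L^\circ$, written $B \mapsto x_B$.  For $q\leq p$, precomposition
with $\pi$ is a diagonal map $L^{\wedge q} \to L^{\wedge p}$.

\begin{lemma} \label{lem:union}
  For each sieve $\I$, the sets $F_\I S_A(L)$ form a $\Gamma$-subset of $S_A$,
  and the maps $\sigma_p\colon L^{\wedge p} \to S_A(L)$ given by
  $\sigma_p(x)_l = \sum_{x_B = l} B$ induce a natural bijection
  \[\colim_{p\in \I} L^{\wedge p} \cong F_\I S_A(L).\]
\end{lemma}

\begin{proof}
  A pointed map $f$ takes $\sigma_p(x)$ to the basepoint exactly when it takes
  some $x_B$ to the basepoint, by Lemma~\ref{lem:disjoint}.  Since sums can be
  computed block by block, it follows that the $\sigma_p$ are natural in $L$ and
  compatible with the diagonal maps.

  Let $a$ have support $q$.  Then $a = \sigma_q(y)$, where
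  $y\colon q \to L^\circ$ takes each nonzero term of $a$ to its index.  If also
  $a = \sigma_p(x)$, then $q$ consists of the sums of the nonempty fibers of
  $x$, so $q \leq p$ and $x = y\circ\pi$.  Thus $a$ has exactly one preimage in
  the colimit if $q\in \I$, and none otherwise.
\end{proof}

\section{Analyzing $K(S_A)$ by clustering} \label{sec:cluster}

\subsection{The clustering map}

Geometric realization preserves colimits and smash products, so
Lemma~\ref{lem:union} gives
\begin{equation} \label{eq:config}
  K(F_\I S_A)_n = \colim_{p\in \I}\ \big((\R^n)^p \cup\{\infty\}\big).
\end{equation}
The structure map takes $x\wedge s$, for $x\in (\R^n)^p$ and $s\in\R$, to the
configuration $B \mapsto (x_B,s)$.  The group $\Sigma_n$ permutes the
coordinates of $\R^n$, and $g\in\Aut(A)$ replaces each label $B$ by $gB$.

On the other side, set
\[Y_\I = |N\I|/|N\I^\circ| \qquad\text{and}\qquad Y = Y_{\Decomp_A}.\]
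If $\I$ is nonempty then $|N\I|$ is the cone on $|N\I^\circ|$ with apex $\{A\}$,
so $Y_\I = \Sigma' N\I^\circ$.

\begin{definition}
  Let $x\in (\R^n)^p$ and $t\geq 0$.  The \emph{$t$-clusters} of $x$ are the
  components of the graph with vertex set $p$ in which $B$ and $C$ are adjacent
  when $\|x_B - x_C\| \leq t$.  Let $p_t(x) \leq p$ be the decomposition formed
  by the sums of the $t$-clusters.  Clusters can only merge as $t$ grows, so the
  $p_t(x)$ form a chain.  We may therefore define a point of
  $|N(\Decomp_A)_{\leq p}|$, in barycentric coordinates, by
  \[c(x) = \sum_{q\leq p}
    \operatorname{length}\{t\in[0,1] \mid p_t(x) = q\}\cdot q.\]
  Let $\min x\in\R^n$ be the coordinatewise minimum of the points $x_B$.  The
  \emph{clustering map} is
  \[\phi(x) = c(x)\wedge \min x \ \in\ Y\wedge |S^n|, \qquad \phi(\infty) = *.\]
\end{definition}

\begin{example}
  If $p = \{A\}$ then $c(x)$ is the vertex $\{A\}$ and $\min x = x_A$.  If
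  $p = \{B,C\}$, then $c(x)$ travels along the edge from $\{A\}$ to $p$ as the
  two points move apart.  It reaches $p$, which is the basepoint of $Y$, when
  they are at distance $1$.
\end{example}

\begin{proposition} \label{prop:map}
  This formula defines an $\Aut(A)$-equivariant map of symmetric spectra
  $\phi\colon K(S_A) \to \Sigma^\infty Y$.  For each sieve $\I$ it restricts to
  a map $\phi_\I\colon K(F_\I S_A) \to \Sigma^\infty Y_\I$.
\end{proposition}

\begin{proof}
  We first check continuity on $(\R^n)^p\cup\{\infty\}$.  We have
  $p_t(x) = p_t(x')$ unless $t$ lies between $\|x_B-x_C\|$ and $\|x'_B-x'_C\|$
  for some $B,C\in p$.  The total length of these intervals tends to $0$ as
  $x' \to x$, so $c$, and hence $\phi$, is continuous on $(\R^n)^p$.  If $c(x)$
  is not the basepoint of $Y$, then $x$ has a single $1$-cluster, so every
  coordinate of every $x_B$ is within $|p|$ of the corresponding coordinate of
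  $\min x$.  Among such configurations, $x\to\infty$ forces $\min x \to \infty$.
  As $c$ takes values in a finite complex, $\phi$ is continuous at $\infty$.

  Next, suppose that $q\leq p$ and $x = y\circ\pi$.  Then $\min x = \min y$.
  The members of a fiber of $\pi$ sit at the same point, so the $t$-clusters of
  $x$ are the preimages of those of $y$, and $c(x) = c(y)$.  Thus $\phi$ is
  well-defined on the colimit \eqref{eq:config}.  It lands in $Y_\I\wedge|S^n|$
  because $p_t(x) \leq p$.

  Finally, appending the same coordinate $s$ to every point preserves distances
  and appends $s$ to $\min x$, so $\phi$ commutes with the structure maps.
  Permuting coordinates preserves distances and permutes the coordinates of
  $\min x$.  Relabeling by $g\in \Aut(A)$ fixes $\min x$ and replaces $p_t(x)$
  by $g\cdot p_t(x)$.  Thus $\phi$ commutes with both group actions.
\end{proof}

\subsection{The clustering map is an equivalence}

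\begin{theorem} \label{thm:cluster}
  The map $\phi_\I$ is an equivalence for every sieve $\I\subseteq\Decomp_A$.
  In particular, the $\Aut(A)$-equivariant map
  $\phi\colon K(S_A) \to \Sigma^\infty\Sigma' N\Decomp_A^\circ$ is an
  equivalence.
\end{theorem}

\begin{proof}
  If $\I$ is empty then both sides are a point.  Suppose that $\I$ has a
  greatest element $p$.  If $p = \{A\}$ then $\phi_\I$ is the identity of the
  sphere spectrum $\Sph$.  Otherwise $|p| \geq 2$, and both sides have
  $\pi_* = 0$.  Indeed, by \eqref{eq:config} the $n$-th space of the source is a
  sphere of dimension $n|p| \geq 2n$, and $Y_\I$ is contractible because both
  $\I$ and $\I^\circ$ have a greatest element.

  For other finite sieves we induct on $|\I|$.  Choose a maximal $p\in \I$, and
  put $\I' = \I\smallsetminus\{p\}$ and $\I'' = \I_{\leq p}$.  Then
  $\I = \I'\cup \I''$.  Since $p$ is not a greatest element, the sieves $\I'$,
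  $\I''$ and $\I'\cap\I''$ are all smaller than $\I$.  By their definitions,
  $F_\I S_A$ and $Y_\I$ take unions and intersections of sieves to unions and
  intersections.  Thus $\phi$ induces a map of Mayer--Vietoris sequences, and
  $\phi_\I$ is an equivalence by the five lemma.

  Finally, every sieve is the directed union of the finite sieves it contains,
  since each $(\Decomp_A)_{\leq p}$ is finite.  The theorem follows because
  $\pi_*$ commutes with directed unions.
\end{proof}

Taking $\I = (\Decomp_A)_{\leq p}$, or $\I = (\Decomp_A)_{<p}$ with
$p\neq\{A\}$, also gives the formulas for $K(F_pS_A)$ and $K(F_{<p}S_A)$ in
\cite[Section 3.2]{CZ}.

\section{The quotients of the rank filtration} \label{sec:quotients}

\subsection{Filtration quotients as homotopy coinvariants}

We recall the $\Gamma$-space model of $K(\A)$ and its filtration.

\begin{definition}
  Let $L$ be a finite pointed set.  An \emph{addition functor} is a functor $X$
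  from the poset of subsets of $L^\circ$ to $\A$ such that $X(\emptyset) = 0$
  and, for disjoint $T$ and $T'$, the morphisms from $X(T)$ and $X(T')$ to
  $X(T\cup T')$ extend to an isomorphism $X(T)\oplus X(T') \to X(T\cup T')$.
  Let $D_\A(L)$ be the groupoid of addition functors and natural isomorphisms.
  A pointed map $f$ acts by $X \mapsto X\circ f^{-1}$, and $K(\A) = K(ND_\A)$.

  Given a functor $\nu\colon \A \to \P$ to a poset and $r\in\P$, the subspectra
  $F_rK(\A)$ and $F_{<r}K(\A)$ consist of the basepoint and the components on
  which $\nu(X(L^\circ)) \leq r$ and $\nu(X(L^\circ)) < r$, respectively, in
  each groupoid $D_\A(L)$.
\end{definition}

\begin{theorem} \label{thm:quotients}
  Suppose that $\nu$ reflects isomorphisms, and let $r$ be its value on a
  nonzero object.  There are equivalences
  \[F_rK(\A)/F_{<r}K(\A) \longleftarrow \bigvee_A K(S_A)_{h\Aut(A)}
    \longrightarrow
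    \bigvee_A \big(\Sigma^\infty\Sigma' N\Decomp_A^\circ\big)_{h\Aut(A)},\]
  where $A$ runs over representatives of the isomorphism classes with
  $\nu(A) = r$.
\end{theorem}

\begin{proof}
  Since $\nu$ reflects isomorphisms we have $\nu(0) < r$, so every such $A$ is
  nonzero.  The right-hand map is induced by the clustering maps, and is an
  equivalence by Theorem~\ref{thm:cluster}.

  Let $\G_A(L) \subseteq D_\A(L)$ be the full subgroupoid of those $X$ with
  $X(L^\circ)\cong A$.  The filtration quotient is $K(Q)$, where $Q$ is the
  subquotient of $ND_\A$ with $Q(L) = \bigvee_A N\G_A(L)_+$.  It suffices to
  construct an objectwise weak equivalence of $\Gamma$-spaces
  $\bigvee_A (S_A)_{h\Aut(A)} \to Q$.

  A family $a\in S_A(L)^\circ$ gives an addition functor
  $X_a(T) = \sum_{l\in T}a_l$, with $X_a(L^\circ) = A$.  Every $X\in \G_A(L)$ is
  isomorphic to one of these: choose an isomorphism $X(L^\circ) \to A$ and let
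  $a_l$ be the subobject represented by $X(\{l\})$.  Since all morphisms are
  monic, there is at most one natural isomorphism $X_a \to X_b$ with a given
  component $g\in\Aut(A)$ at $L^\circ$, and there is one exactly when $ga = b$.
  Hence $a\mapsto X_a$ is an equivalence from the action groupoid of $\Aut(A)$
  on $S_A(L)^\circ$ to $\G_A(L)$.  Taking nerves and adding basepoints gives a
  weak equivalence
  \[S_A(L)_{h\Aut(A)} \longrightarrow N\G_A(L)_+.\]

  It remains to check that the resulting map to $Q(L)$ is natural for
  $f\colon L \to M$.  If $f_*a \neq *$ then $X_{f_*a} = X_a\circ f^{-1}$, and
  this identification respects morphisms by the uniqueness above.  If $f_*a = *$
  then $X_a(f^{-1}(M^\circ)) \to A$ is not an isomorphism.  The value of $\nu$
  on its source is then less than $r$, so $X_a\circ f^{-1}$ lies in a component
  which is collapsed in $Q(M)$, as required.
\end{proof}

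\begin{example}
  For finite-dimensional vector spaces over a field $k$ and injective linear
  maps, filtered by dimension, the $n$-th quotient is
  $(\Sigma^\infty\Sigma'N\Decomp^\circ_{k^n})_{hGL_n(k)}$ for all $n \geq 1$.
\end{example}

\begin{example}
  For finite sets and injections, filtered by cardinality, $F_0$ is contractible
  and the first quotient is $\Sph$.  The later quotients vanish, since the
  partition into singletons is a greatest element of $\Decomp_A^\circ$ when
  $|A|\geq 2$.  As in \cite{rognes, CZ}, this gives the
  Barratt--Priddy--Quillen theorem.
\end{example}

\subsection{A note about the hypotheses} \label{sec:hypotheses}

The formula for the filtration quotient is stated twice in \cite{CZ}, both times
with a single summand.  The introduction assumes that $\nu$ reflects
isomorphisms, and Section~3.1 assumes that $\nu(A) = \nu(B)$ implies $A\cong B$.
Under the two conditions together, the formula is Theorem~\ref{thm:quotients}.
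Neither condition suffices alone, as the following examples show.

\begin{example}
  Let $\A$ consist of pairs of finite sets and pairs of injections, and let
  $\nu$ be the total cardinality.  Then $\nu$ reflects isomorphisms, but by
  Theorem~\ref{thm:quotients} the first quotient is $\Sph\vee\Sph$ rather than
  $\Sph$.
\end{example}

\begin{example}
  Let $\A$ be a small model of the category of countable sets and injections,
  and let $\nu$ be cardinality, which determines objects up to isomorphism.  The
  group $\pi_0F_{\aleph_0}K(\A) = K_0(\A)$ is zero, because
  $B\amalg\mathbb{N}\cong\mathbb{N}$ for all $B$, while
  $\pi_0F_{<\aleph_0}K(\A) = \mathbb{Z}$.  Thus the top quotient is nontrivial.
  However, $\Decomp^\circ_{\mathbb{N}}$ is directed, so
  $K(S_{\mathbb{N}})\simeq *$ by Theorem~\ref{thm:cluster}.
\end{example}

\end{document}
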